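\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\cone}{\overline{\Gamma}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Hessian measures on Riemannian and contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $k$-Hessian measure of a possibly unbounded $k$-convex function is well defined, and continuous under $L^1_{\rm loc}$ convergence, on every Riemannian manifold and, for $k\leq n+1$, on every contact sub-Riemannian manifold of dimension $2n+1$. On the Heisenberg group this settles the range $3\leq k\leq n$ left open by the work of Trudinger and of Trudinger and Zhang. The proof rests on a Cauchy-Schwarz inequality of Ko\l odziej and Nguyen and gives a H\"older modulus of continuity. We use it to extend Labutin's potential estimates to Riemannian manifolds. We also show that for $k=3$ no such theorem holds on general Carnot groups of step two.
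\end{abstract}

\maketitle

\section{Introduction}

The $k$-Hessian of a function $u$ on a domain in $\bR^m$ is the $k$-th elementary symmetric polynomial $\si_k$ of the eigenvalues of $D^2u$. It is degenerate elliptic on $k$-convex functions, for which these eigenvalues lie in the closed convex cone
$$
\cone_k=\{\la\in\bR^m:\ \si_1(\la)\geq0,\dots,\si_k(\la)\geq0\}.
$$
Trudinger and Wang \cite{TW97} defined it as a measure for continuous $k$-convex functions and proved stability under uniform convergence. For $k\leq m/2$ a $k$-convex function can be unbounded. Their second theorem \cite{TW99} says that the measure still exists and is weakly continuous under convergence in $L^1_{\rm loc}$. The potential theory of the operator, including Labutin's pointwise estimates \cite{La02}, is built on this theorem.

This paper concerns the same question for derivatives which do not commute. Let $X_1,\dots,X_m$ be vector fields and split the matrix $M=(X_aX_bu)$ into its symmetric part $S$ and its skew part $B$. Now $k$-convexity is a condition on $S$, but $\si_k(S)$ has to be corrected by commutator terms. The operator to be studied is
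\begin{equation}\label{eq:F}
F_k(M)=\frac{d}{dt}\Big|_{t=1}\ t\,\si_k(S+tB),
\end{equation}
where $\si_k$ of a matrix is the sum of its principal minors of order $k$. For example, $F_2=\si_2(S)+\frac34\sum_{a<b}([X_a,X_b]u)^2$. Such corrections were found by Guti\'errez and Montanari \cite{GM04} on the Heisenberg group $\bH^1$ and by Garofalo and Tournier \cite{GT06} on $\bH^2$.

Trudinger \cite{Tr06} proved the $L^1_{\rm loc}$ continuity of $F_2$ for systems of step two and left the case $k\geq3$ open. Trudinger and Zhang \cite{TZ13} treated all $k$ on $\bH^n$, for continuous functions and locally uniform convergence. When $k\geq n+1$ this is enough, because by the H\"older estimate in \cite{Tr06} the two kinds of convergence agree. When $3\leq k\leq n$ there are unbounded $k$-convex functions on $\bH^n$, such as $\log|x|$ with $x\in\bR^{2n}$ the horizontal variable. As far as we know, neither the existence of their Hessian measures nor the continuity has been established. We know of no counterpart of \cite{TW99} for a general Riemannian metric either.

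Our main result (Theorem~\ref{thm:main}) answers both questions. It holds on a Riemannian manifold for every $k$, and on a contact sub-Riemannian manifold of dimension $2n+1$ for $k\leq n+1$. Every $k$-convex function $u$ has a positive Hessian measure $\mu_k[u]$ extending $F_k$, and for $u,v$ in a bounded subset of $L^1$ we have, locally,
\begin{equation}\label{eq:intro}
\Big|\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\Big|\leq C\|\eta\|_{C^1}\|u-v\|_{L^1}^\theta,\qquad\theta>0.
\end{equation}
Together with \cite{Tr06,TZ13} this gives the theorem of Trudinger and Wang on $\bH^n$ for all $k$. General contact manifolds with $k>n+1$ are not covered.

We follow the outline of \cite{TW99}: gradient estimates weighted by lower order Hessians, followed by a splitting according to the size of $|u-v|$. However, the linearization of $F_k$ is neither symmetric nor, on a manifold, divergence free. Integration by parts therefore produces minors of $S$ which have no sign. Ko\l odziej and Nguyen \cite{KN23} met this difficulty for the complex Hessian operator, where it comes from the torsion of a Hermitian metric. Their idea is that a product of at most $k-1$ forms from the cone is dominated by its trace, and obeys a Cauchy-Schwarz inequality when multiplied by a $1$-form, although it is not positive. To use it we write $F_k$ as the trace of the $k$-th power of a $2\times2$ matrix of forms (Lemma~\ref{lem:trace}). Their inequality then controls the commutator and curvature terms. It also provides a substitute (Lemma~\ref{lem:key}) for the algebraic identity behind the Euclidean gradient estimates.

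The constants in \eqref{eq:intro} are stable under blow-up. From this we derive two-sided Wolff potential estimates on Riemannian manifolds, and on $\bH^n$ for even $k$ (Theorem~\ref{thm:wolff}). In the last section we return to general systems of step two, where the answer turns out to be negative. On the free group of step two with three generators, no $C^3$ correction of $\si_3(S)$ by commutators is continuous, even under uniform convergence (Theorem~\ref{thm:example}).

\section{Generalized $k$-convex functions}

\subsection{Vector fields and their Hessians}

Let $\Om$ be an open subset of a Euclidean space. We are given smooth vector fields $X_1,\dots,X_m,T$, smooth functions $\gamma_{ab}^c$ and a smooth skew matrix $J$ on $\Om$ such that
$$
[X_a,X_b]=\sum_c(\gamma_{ab}^c-\gamma_{ba}^c)X_c+2J_{ab}T.
$$
The case $k=1$ is linear, so we fix $k\geq2$. We assume one of the following.
\begin{itemize}
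\item[(R)] $X_1,\dots,X_m$ is a frame, $T=0$, $J=0$ and $k\leq m$.
\item[(C)] $m=2n$, $X_1,\dots,X_m,T$ is a frame, $J$ is invertible and $k\leq n+1$.
\end{itemize}
We also fix a smooth symmetric matrix $\chi$. For a smooth function $u$ put
$$
\nabla^2_{ab}u=X_aX_bu-\sum_c\gamma_{ab}^cX_cu,\qquad \tau=Tu,\qquad\Pi=1+|Xu|.
$$
Then $M:=\nabla^2u+\chi=S+\tau J$ with $S$ symmetric. We write $F_l[u]=F_l(M)$, where $F_l$ is given by \eqref{eq:F}.

An orthonormal frame of a Riemannian metric, with its Levi-Civita connection, satisfies (R), and then $F_k[u]=\si_k(\nabla^2u+\chi)$. An orthonormal frame of any metric on a contact distribution, with the Reeb field and the horizontal Levi-Civita connection, satisfies (C). In both cases $F_k[u]$ does not depend on the frame, so our local results pass to manifolds by a partition of unity. If $\chi=0$ and $\gamma_{ab}^c$ is skew in $a,b$, then $S$ is the symmetrized Hessian of \cite{Tr06}. The group $\bH^n$ corresponds to $\gamma=0$, $\chi=0$, $T=\partial_t$ and $X_a=\partial_{x_a}-\sum_bJ_{ab}x_b\partial_t$, with $J$ the standard symplectic matrix.

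As in \cite{Tr06}, non-smooth functions are introduced by approximation.

\begin{defn}
A smooth function is \emph{$k$-convex} if the eigenvalues of $S$ lie in $\cone_k$ at every point. A function $u\in L^1_{\rm loc}(\Om)$ is \emph{$k$-convex} if on every open $\Om'\Subset\Om$ it is an $L^1$ limit of smooth $k$-convex functions.
\end{defn}

This class is convex and closed in $L^1_{\rm loc}$. On $\bR^m$ and $\bH^n$, group convolution shows that it consists of all $u\in L^1_{\rm loc}$ with $\sum a_{ij}X_iX_ju\geq0$ in the sense of distributions for every constant symmetric matrix $a$ in the dual cone.

Constants below may depend on the data and on the compact sets and cut-off functions involved. In case (R) they remain bounded when the data and the inverse of the frame are bounded in $C^\infty$. Quantities with a negative index are zero.

\subsection{Point-wise estimates in the positive cone}

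Let $\la\in\cone_k$ with $\la_1\geq\dots\geq\la_m$. For a set of indices $I$ put $\la_I=\prod_{i\in I}\la_i$, and let $\si_{r;I}$ be $\si_r$ of the entries outside $I$. We use three known inequalities:
\begin{align}
\si_{r;I}&\geq0 &&\text{if } r+|I|\leq k,\label{eq:Iv}\\
\si_{r;i}&\geq\si_r/C &&\text{if } r<k \text{ and } i>r,\label{eq:LT}\\
\la_I^2&\leq C\si_{r;i}\,\si_r &&\text{if } |I|=r<k\text{ and } i\notin I.\label{eq:KN}
\end{align}
The first is due to Ivochkina \cite{Iv83} and the second to Lin and Trudinger \cite{LT94}. The third is the inequality of Ko\l odziej and Nguyen \cite[Lemma~2.2]{KN23}.

The sum of $\si_{r;I}$ over all $I$ of a given size is a multiple of $\si_r$. So $\si_{r;I}\leq C\si_r$ in the range \eqref{eq:Iv}, and \eqref{eq:KN} gives $|\la_I|\leq C\si_r$. Deleting one entry of $\la$ leaves a vector in $\cone_{k-1}$. Hence \eqref{eq:LT} can be iterated:
\begin{equation}\label{eq:LT2}
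\si_{r;I}\geq\si_r/C\qquad\text{if } r+|I|\leq k\text{ and } I\subset\{r+1,\dots,m\}.
\end{equation}

For the rest of this section $M=S+\tau J$, and $S$ has eigenvalues $\la\in\cone_k$. In an orthonormal eigenbasis put $\si_r(S;\xi)=\sum_i\si_{r;i}\xi_i^2$. For $|\xi|=1$ this is $\si_r$ of the compression of $S$ to $\xi^\perp$. Set
$$
N_l=\sum_{j\geq0}\tau^{2j}\si_{l-2j}(S),\qquad N_l^*=N_l+|\tau|N_{l-1}=\sum_{i+j=l}|\tau|^i\si_j(S).
$$
Since $\tau^2N_{r-1}\leq N_{r+1}$,
\begin{equation}\label{eq:tau}
|\tau|N_{r-1}\leq(N_{r+1}N_{r-1})^{\frac12},\qquad r\leq k-1.
\end{equation}
The linearization of $F_l$ is the matrix $A_l^{ab}=\partial F_l/\partial M_{ab}$, where all $m^2$ entries of $M$ are independent variables. We write $A_l(\eta,\xi)=\sum A_l^{ab}\eta_a\xi_b$. Note that $A_0=0$ and that $A_1$ is the identity.

\begin{lem}\label{lem:coercive}
For $1\leq l\leq k$ we have
\begin{itemize}
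\item[(a)] $N_l/C\leq F_l(M)\leq CN_l$;
\item[(b)] $\sum_j\tau^{2j}\si_{l-1-2j}(S;\xi)\leq CA_l(\xi,\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume that $S$ is diagonal. Expanding the principal minors gives, for any skew $B$ with principal submatrices $B_I$,
\begin{equation}\label{eq:expand}
F_l(S+B)=\sum_j(2j+1)\sum_{|I|=2j}\det B_I\ \si_{l-2j;I}.
\end{equation}
All terms are non-negative by \eqref{eq:Iv}, and the upper bound follows. The term $j=0$ is $\si_l$, which finishes case (R).

In case (C) let $j\geq1$ and $r=l-2j\geq0$. Let $J'$ be the compression of $J$ to the span of the last $m-r$ eigenvectors. Extended by zero, it differs from $J$ by a matrix of rank at most $2r$. So at least $2n-2r$ of its singular values are not less than $\|J^{-1}\|^{-1}$, and $2n-2r\geq2j$ because $l\leq n+1$. If $\pm\sqrt{-1}\,b_i$ are the non-zero eigenvalues of $J'$, then
$$
\sum_{I\subset\{r+1,\dots,m\},\ |I|=2j}\det J_I=\si_j(b_1^2,b_2^2,\dots)\geq1/C.
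$$
By \eqref{eq:LT2} the $j$-th term in \eqref{eq:expand} is at least $\tau^{2j}\si_r/C$.

(b) Let $|\xi|=1$. Differentiating \eqref{eq:F} in the direction $\xi\otimes\xi$ gives $A_l(\xi,\xi)=F_{l-1}(M')$, where $M'$ is the compression of $M$ to $\xi^\perp$. The symmetric part of $M'$ has eigenvalues in $\cone_{k-1}$. Now repeat the proof of (a) for $M'$ with $r=l-1-2j$. The subspace to which $J$ is compressed again has codimension $l-2j$ in $\bR^m$.
\end{proof}

\subsection{Forms and the Cauchy-Schwarz inequality}

Let $\Lambda$ be the real exterior algebra with generators $e^1,\dots,e^m,f^1,\dots,f^m$ and its Euclidean norm. It is the usual real substitute for the algebra of $(p,q)$-forms (see e.g.\ \cite{Lag12}). We omit the wedge sign. Put $\be=\sum e^af^a$, and for $\Theta$ of top degree put $[\Theta]=\Theta/\be^m$.

For a vector $\xi$ let $\xi_e=\sum\xi_ae^a$ and $\xi_f=\sum\xi_af^a$, and let $\wh\xi$ be the column $(\xi_e,\xi_f)^t$. For a matrix $H$ let $H_{ef}=\sum H_{ab}e^af^b$, define $H_{ee},H_{fe},H_{ff}$ in the same way, and set
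$$
\wh H=\begin{pmatrix}H_{ef}&-H_{ee}\\ H_{ff}&-H_{fe}\end{pmatrix}.
$$
The entries have even degree, so they commute. The matrix $\wh S$ is the scalar matrix $\bs:=S_{ef}$. If $B$ is skew, then $\wh B$ has trace zero and $\wh B^2$ is the scalar matrix $\mathbf b:=B_{ef}^2-B_{ee}B_{ff}$. For columns $y,z$ we write $\langle y,z\rangle=y_1z_2-y_2z_1$.

\begin{lem}\label{lem:trace}
For an arbitrary $m\times m$ matrix $M=S+B$,
$$
F_l(M)=\frac12\binom ml\big[\tr(\wh M^l)\be^{m-l}\big],\qquad
A_l(\eta,\xi)=\frac l2\binom ml\big[\langle\wh M^{l-1}\wh\eta,\wh\xi\rangle\be^{m-l}\big].
$$
\end{lem}

\begin{proof}
The second formula is the derivative of the first in the direction $\eta\otimes\xi$. For the first, orthogonal invariance allows us to take $S$ diagonal. We have $\frac12\tr\wh M^l=\sum_j\binom l{2j}\bs^{l-2j}\mathbf b^j$. In view of \eqref{eq:expand}, it suffices to show that for $|I|=2j$ the coefficient of $\prod_{i\in I}e^if^i$ in $\mathbf b^j$ is $(2j+1)!\det B_I$.

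This coefficient depends only on $B_I$, so we may assume that $m=2j$ and that $B$ consists of $2\times2$ diagonal blocks. Computing block by block, the top degree part of $\exp(\frac x2B_{ee}+yB_{ef}+\frac z2B_{ff})$ is
$$
(y^2-xz)^j\det B\ \prod_ie^if^i.
$$
The operator $\partial_y^2-4\partial_x\partial_z$ multiplies the exponential by $\mathbf b$, and it maps $(y^2-xz)^j$ to $2j(2j+1)(y^2-xz)^{j-1}$. Apply it $j$ times and evaluate at the origin.
\end{proof}

We return to $M=S+\tau J$. All error terms will be measured by
$$
W_r(\xi)=\sum_{i+j=r}|\tau|^i\big(|\xi_e\bs^j|+|\xi_f\bs^j|\big).
$$
Since $\wh M=\bs+\tau\wh J$, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:AW}
|A_l(\eta,\xi)|\leq C|\eta|\,W_{l-1}(\xi).
\end{equation}
The next lemma is the counterpart of \cite[Lemma~2.4]{KN23}.

\begin{lem}\label{lem:CS}
For $0\leq r\leq k-1$ we have
\begin{itemize}
\item[(a)] $W_r(\xi)\leq C|\xi|N_r^*$;
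\item[(b)] $W_r(\xi)\leq C\big(A_{r+1}(\xi,\xi)N_r\big)^{\frac12}+C|\xi||\tau|N_{r-1}$;
\item[(c)] $W_r(\xi)\leq C\big(A_{r+1}(\xi,\xi)N_r\big)^{\frac12}+C\big(A_r(\xi,\xi)N_{r+1}\big)^{\frac12}$.
\end{itemize}
\end{lem}

\begin{proof}
In an eigenbasis of $S$, inequality \eqref{eq:KN} yields for $j\leq k-1$
\begin{equation}\label{eq:CS}
|\bs^j|\leq C\si_j,\qquad
|\xi_e\bs^j|^2=|\xi_f\bs^j|^2=(j!)^2\sum_{|I|=j,\ i\notin I}\xi_i^2\la_I^2\leq C\si_j(S;\xi)\,\si_j.
\end{equation}
The first bound gives (a). It also bounds the terms of $W_r$ with odd $i$ by $C|\xi||\tau|N_{r-1}$. By the second bound, the square of the term with indices $i,j$ is at most $C\tau^{2i}\si_j(S;\xi)\si_j$. We factor this product as $\tau^i\si_j(S;\xi)\cdot\tau^i\si_j$ for even $i$, and as $\tau^{i-1}\si_j(S;\xi)\cdot\tau^{i+1}\si_j$ for odd $i$. Then (b) and (c) follow from Lemma~\ref{lem:coercive}-(b).
\end{proof}

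If $\tau=0$ and $|\xi|=1$, then $A_l(M\xi,\xi)=F_l-A_{l+1}(\xi,\xi)$. In general we have the following estimate instead.

\begin{lem}\label{lem:key}
For $1\leq l\leq k-1$ and $|\xi|=1$,
$$
|A_l(M\xi,\xi)-F_l(M)|\leq C\big(A_{l+1}(\xi,\xi)N_l\big)^{\frac12}+C|\tau|N_{l-1}.
$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:CS}-(b) we may discard terms bounded by $CW_l(\xi)$. By \eqref{eq:AW} one such term is $\tau A_l(J\xi,\xi)$. There remains
$$
A_l(S\xi,\xi)=\frac12\binom ml\sum_{i+j=l}\binom li\tau^i\big[\,j\bs^{j-1}\langle\wh J^i\,\wh{S\xi},\wh\xi\rangle\be^{m-l}\big].
$$
Let $\iota_e,\iota_f$ be the contractions with $\xi$ in the generators $e^a$ and $f^a$, respectively. Then $\iota_e\bs=(S\xi)_f$ and $\iota_f\bs=-(S\xi)_e$. Thus the entries of $j\bs^{j-1}\wh{S\xi}$ are, up to sign, contractions of $\bs^j$. By \eqref{eq:CS} the terms with odd $i$ are bounded by $C|\tau|N_{l-1}$.

For even $i$ the matrix $\wh J^i$ is scalar, and for all $j\geq0$
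$$
j\bs^{j-1}\langle\wh{S\xi},\wh\xi\rangle=\xi_e\iota_e\bs^j+\xi_f\iota_f\bs^j=2\bs^j-\iota_e(\xi_e\bs^j)-\iota_f(\xi_f\bs^j).
$$
The contributions of $2\bs^j$ add up to $F_l(M)$ by Lemma~\ref{lem:trace}. The others are bounded by $CW_l(\xi)$.
\end{proof}

\subsection{Integration by parts}

On $\bH^n$ the operator $F_l$ has a divergence structure, which underlies \cite{Tr06,TZ13}. In our setting this is true up to errors of the kind just estimated.

\begin{lem}\label{lem:IBP}
Let $u$ be smooth and $k$-convex, let $1\leq l\leq k$, and let $A_l,W_l,N_l^*,\Pi$ be computed for $u$. For smooth $h$ and $\vphi\in C_c^\infty(\Om)$,
\begin{align}
\Big|\int\vphi\sum A_l^{ab}\nabla^2_{ab}h+\int A_l(X\vphi,Xh)\Big|&\leq C\int|\vphi|\big(W_{l-1}(Xh)+\Pi W_{l-2}(Xh)\big),\label{eq:IBP-h}\\
\Big|\,l\int\vphi F_l[u]+\int A_l(X\vphi,Xu)\Big|&\leq C\int|\vphi|\big(\Pi N^*_{l-1}+\Pi^2N^*_{l-2}\big).\label{eq:IBP-u}
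\end{align}
Here $C$ depends on $\vphi$ only through a compact set containing its support.
\end{lem}

\begin{proof}
Define an odd derivation $d_1$ of smooth $\Lambda$-valued functions by
$$
d_1h=(Xh)_e,\qquad d_1e^c=-\sum\gamma_{ab}^ce^ae^b,\qquad d_1f^c=-\sum\gamma_{ab}^ce^af^b,
$$
and define $d_2$ by interchanging $e$ and $f$. Let $d=(d_1,d_2)^t$. Then $d_1d_2h=(\nabla^2h)_{ef}$, and similarly for the other three compositions. The derivation $d_1^2$ equals $J_{ee}T$ on scalar functions. Hence $d_1^2\Theta=J_{ee}T\Theta+O(|\Theta|)$, where $T$ acts on the coefficients of $\Theta$. The same holds for $d_2^2$ with $J_{ff}$.

Apply $d_1$ to the first and $d_2$ to the second of the identities
$$
d_1d_2u=\bs-\chi_{ef}+\tau J_{ef},\qquad d_2d_1u=-\bs+\chi_{ef}+\tau J_{ef}.
$$
Since $[T,X_a]u=O(\Pi+|\tau|)$, the results are the two rows of
\begin{equation}\label{eq:CR}
d\bs+\wh J\,d\tau=O(\Pi+|\tau|).
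\end{equation}
For a $2\times2$ matrix $P$ let $\Div P$ be the column with entries $\sum_qd_qP_{pq}$. The binomial formula gives
\begin{equation}\label{eq:Div}
\Div\wh M^{l-1}=(l-1)\wh M^{l-2}(d\bs+\wh J\,d\tau)+\sum_{i+j=l-1}\binom{l-1}i\tau^i\bs^j\Div\wh J^i.
\end{equation}

Put $P=\wh M^{l-1}$, $(h^1,h^2)=(d_2h,-d_1h)$ and $\Theta_q=\vphi\sum_pP_{pq}h^p\be^{m-l}$. Then
\begin{align*}
\sum_qd_q\Theta_q&=\Big(\langle Pd\vphi,dh\rangle+\vphi\tr\big(P\,\wh{\nabla^2h}\big)\Big)\be^{m-l}\\
&\quad+\vphi\langle\Div P,dh\rangle\be^{m-l}-\vphi\sum_{p,q}P_{pq}h^p\,d_q\be^{m-l}.
\end{align*}
By Lemma~\ref{lem:trace} the first line is a constant multiple of the integrand on the left of \eqref{eq:IBP-h}. By \eqref{eq:CR} and \eqref{eq:Div} the second line is bounded by a constant multiple of the integrand on the right. Finally, ordinary integration by parts gives
$$
\Big|\int[d_q\Theta_q]\Big|\leq C\int|\Theta_q|\leq C\int|\vphi|W_{l-1}(Xh).
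$$
This proves \eqref{eq:IBP-h}. To get \eqref{eq:IBP-u} take $h=u$, and use Euler's identity $\sum A_l^{ab}M_{ab}=lF_l$, together with \eqref{eq:AW} and Lemma~\ref{lem:CS}-(a).
\end{proof}

\section{Integral estimates for smooth functions}

We begin with a weighted estimate, which is homogeneous of degree slightly less than $k$.

\begin{prop}\label{prop:weighted}
Let $\zeta\in C_c^\infty(\Om)$, $0\leq\zeta\leq1$, and $\de>0$. Let $u$ be smooth and $k$-convex, with $w:=-u\geq1$ on the support of $\zeta$. Then
$$
\sum_{l=0}^k\int\zeta^{2k+2}w^{-\de}\Big(\frac{|Xu|^2}w+\frac w{\zeta^2}\Big)^{k-l}N_l\leq C_\de\int\zeta^2w^{k-\de}.
$$
\end{prop}

\begin{proof}
On $\{\zeta>0\}$ put $\rho=\zeta^{2k+2}w^{-\de}$, $y=|Xu|^2/w$, $z=w/\zeta^2$ and $\kappa=y+z$. Let $\xi=Xu/|Xu|$, with any unit value where $Xu=0$. Denote the left hand side by $\Sigma$ and set
\begin{align*}
D_l&=\int\rho z^{k-l}N_l, & R_l&=\int\rho z^{\frac12}\kappa^{k-l-\frac12}N_l^*,\\
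E_l&=\int\rho y^{k-l}N_l, & G_l&=\int\rho y^{k-l+1}A_l(\xi,\xi).
\end{align*}
We have to show that $\Sigma\leq CD_0$. Call a quantity \emph{small} if for every $\veps>0$ it is at most $\veps\Sigma+C_\veps D_0$. If $Y$ is small, then so is $(Y\Sigma)^{1/2}$. Since $\Sigma$ is finite, $\Sigma\leq C\sum_l(D_l+E_l)$ and $D_k=E_k$, it suffices to show that $D_0,\dots,D_{k-1}$ and $E_0,\dots,E_k$ are small.

Observe that $\Pi/\zeta\leq2(z\kappa)^{1/2}$. Therefore, for $1\leq l\leq k$,
\begin{equation}\label{eq:errors}
\int\rho\kappa^{k-l}\Big(\frac\Pi\zeta N^*_{l-1}+\Pi^2N^*_{l-2}\Big)\leq C(R_{l-1}+R_{l-2}).
\end{equation}

{\em Step 1: $D_l$ and $R_l$ are small for $l\leq k-1$.} By \eqref{eq:tau},
$$
z^{\frac12}\kappa^{k-l-\frac12}|\tau|N_{l-1}\leq\veps\kappa^{k-l-1}N_{l+1}+\veps^{-1}z\kappa^{k-l}N_{l-1}.
$$
Together with Young's inequality this shows that $R_l\leq\veps\Sigma+C_\veps(D_l+D_{l-1})$ for every $\veps>0$. Next, for $1\leq l\leq k-1$ take $\vphi=\rho z^{k-l}$ in \eqref{eq:IBP-u}. As $k-l\geq1$,
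$$
|X\vphi||Xu|\leq C\vphi\kappa\leq C\rho z^{\frac12}\kappa^{k-l+\frac12}.
$$
Using $|A_l|\leq CN^*_{l-1}$, Lemma~\ref{lem:coercive}-(a) and \eqref{eq:errors}, we get $D_l\leq C(R_{l-1}+R_{l-2})$. The claim follows by induction on $l$.

{\em Step 2: $E_l$ and $G_l$ are small.} For $1\leq l\leq k$ put $q=k-l$ and take $\vphi=\rho y^q$ in \eqref{eq:IBP-u}. Since $X|Xu|^2=2MXu+O(\Pi|Xu|)$,
$$
A_l(X\vphi,Xu)=(q+\de)\vphi y\,A_l(\xi,\xi)+2q\vphi\,A_l(M\xi,\xi)+O\Big(\vphi\frac\Pi\zeta N^*_{l-1}\Big).
$$
Hence, by \eqref{eq:errors},
$$
\int\rho y^q\big(lF_l+2qA_l(M\xi,\xi)\big)+(q+\de)G_l\leq C(R_{l-1}+R_{l-2}).
$$
For $l=k$ this says that $E_k$ and $G_k$ are small. For $l<k$ we apply Lemma~\ref{lem:key} and \eqref{eq:tau} to obtain
$$
E_l+G_l\leq C(G_{l+1}E_l)^{\frac12}+C(E_{l+1}E_{l-1})^{\frac12}+C(R_{l-1}+R_{l-2}).
$$
Since $E_l,E_{l-1}\leq\Sigma$, downward induction shows that $E_l$ and $G_l$ are small for $l\geq1$. Finally, $E_0=G_1$.
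\end{proof}

To raise the degree above $k$ we use two standard facts about H\"ormander vector fields (see e.g.\ \cite{CDG93}). First, there is $\nu=\nu(m)>1$ such that $\|g\|_{L^{2\nu}}\leq C(\|Xg\|_{L^2}+\|g\|_{L^2})$ for $g$ supported in a fixed compact set. Applied to $|g|^k$, this gives
\begin{equation}\label{eq:Sobolev}
\|g\|_{L^{2k\nu}}\leq C(\|Xg\|_{L^{2k}}+\|g\|_{L^{2k}}).
\end{equation}
Second, by Moser iteration, the linear inequality $\tr S\geq0$ implies that $\sup_Ku\leq C(1+\|u\|_{L^1(\Om')})$ for compact $K\subset\Om'$.

\begin{prop}\label{prop:mass}
There is $\veps=\veps(m,k)>0$ with the following property. Let $K\subset\Om'\Subset\Om$ with $K$ compact, and let $L>0$. If $u$ is smooth and $k$-convex in $\Om'$ and $\|u\|_{L^1(\Om')}\leq L$, then
$$
\int_KN_k+\sum_{l=0}^{k-1}\int_K\Pi^{k-l+\veps}N_l\leq C(K,\Om',L).
$$
\end{prop}

\begin{proof}
Shrinking $\Om'$ and subtracting a controlled constant, we may assume that $w=-u\geq1$. Call a function \emph{controlled} if its integral over each compact subset of $\Om'$ is bounded independently of $u$. Put $U=w+|Xu|\geq\Pi$.

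Suppose that $w^p$ is controlled, where $1\leq p<k$. The term $l=0$ of Proposition~\ref{prop:weighted}, with $\de=k-p$, controls $|Xw^{p/2k}|^{2k}$. By \eqref{eq:Sobolev}, $w^{p\nu}$ is controlled. Starting from $p=1$, after finitely many steps we control $w^{k+\veps}$ for some $\veps>0$. Proposition~\ref{prop:weighted} now shows that for every $\de>0$ and $l\leq k$,
\begin{equation}\label{eq:controlled}
w^{-(k-l)-\de}|Xu|^{2(k-l)}N_l\quad\text{and}\quad U^{k-l-\de}N_l\quad\text{are controlled.}
\end{equation}

Let $q=k-l\geq1$. We claim that if $w^{q+\veps}N_l$ is controlled, then so is $U^{q+\veps'}N_l$ for some $\veps'>0$. Choose $\alpha>0$ with $(1+\alpha)q<q+\veps$, and then $0<\de<\alpha q$. Where $|Xu|\leq w^{1+\alpha}$ we have $U^{q+\veps'}\leq Cw^{q+\veps}$ for small $\veps'$. Elsewhere $U\leq2|Xu|$ and
$$
w^{-q-\de}|Xu|^{2q}\geq|Xu|^{2q-\frac{q+\de}{1+\alpha}},
$$
where the last exponent exceeds $q$. So the claim follows from \eqref{eq:controlled}.

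We now show by induction on $l\leq k-1$ that $U^{k-l+\veps}N_l$ is controlled, decreasing $\veps$ at each step. The claim gives this for $l=0$. Assume it for all indices below $l$, and put $\de=\veps/3$. With a cut-off function $\zeta$, take $\vphi=\zeta w^{k-l+\de}$ in \eqref{eq:IBP-u}. This gives
$$
\int\zeta w^{k-l+\de}N_l\leq C\sum_{r=l-2}^{l-1}\int_{\operatorname{supp}\zeta}U^{k-r+\de}N_r^*.
$$
By \eqref{eq:tau},
$$
U^{k-r+\de}N^*_r\leq U^{k-r+\de}N_r+U^{k-r-1-\de}N_{r+1}+U^{k-r+1+3\de}N_{r-1}.
$$
The middle term is controlled by \eqref{eq:controlled}, and the other two by the induction hypothesis. The claim completes the induction step.

Lastly, take $l=k$ and $\vphi=\zeta^2$ in \eqref{eq:IBP-u}. By \eqref{eq:tau} and the bounds just obtained,
$$
\int\zeta^2N_k\leq C\int\zeta\big(\Pi N^*_{k-1}+\Pi^2N^*_{k-2}\big)\leq C+C\Big(\int\zeta^2N_k\Big)^{\frac12}.
$$
So $N_k$ is controlled as well.
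\end{proof}

\section{Weak convergence}

Let $u,v$ be smooth $k$-convex functions in $\Om'\Subset\Om$ whose $L^1(\Om')$ norms are at most $L$. Put
$$
h=u-v,\qquad\vartheta=\|h\|_{L^1(\Om')},\qquad V=1+|Xu|+|Xv|,
$$
and assume that $\vartheta\leq1$. In this section $N_l,N_l^*,A_l,W_l$ are computed for the $k$-convex function $u_t=v+th$. The symbol $\iint_E$ denotes integration over $x\in E$ and $t\in[0,1]$, and $K$ is an arbitrary compact subset of $\Om'$.

At each point $x$ we have $1+|Xu_t|\geq V/4$ on one of the intervals $[0,\frac14]$ and $[\frac34,1]$. Also, $N_l$ is a polynomial in $t$ of degree at most $k$, non-negative on $[0,1]$. So its integral over $[0,1]$ is at most $C$ times its integral over that interval. Proposition~\ref{prop:mass} therefore gives
\begin{equation}\label{eq:mixed}
\iint_KN_k+\sum_{l=0}^{k-1}\iint_KV^{k-l+\veps}N_l\leq C.
\end{equation}
From \eqref{eq:tau} and \eqref{eq:mixed} we get, for $E\subset K$ and $l\leq k-1$,
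\begin{equation}\label{eq:star}
\iint_EV^{k-l}N_l^*\leq\iint_EV^{k-l}N_l+C\Big(\iint_EV^{k-l+1}N_{l-1}\Big)^{\frac12}\leq C.
\end{equation}

We treat separately the sets where $|h|$ is large and where it is small.

\begin{lem}\label{lem:large}
There are $a,b>0$, depending only on $m$ and $k$, such that for $0<s\leq1$ and $l\leq k-1$,
$$
\iint_{K\cap\{|h|>s\}}V^{k-l}N_l^*\leq Cs^{-a}\vartheta^b.
$$
\end{lem}

\begin{proof}
We use induction on $l$, changing $a$ and $b$ at each step. By \eqref{eq:star}, H\"older's inequality and \eqref{eq:mixed}, it is enough to prove such a bound for the integral of $N_l$. For $l=0$ this is Chebyshev's inequality.

For $l\geq1$ let $\zeta$ be a cut-off function equal to $1$ on $K$, with support $K'\subset\Om'$. Let $\psi\geq0$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Apply \eqref{eq:IBP-u} to $u_t$ with $\vphi=\zeta\psi(h/s)$. Since $|X\vphi|\leq CV/s$,
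$$
\iint_{K\cap\{|h|>s\}}N_l\leq\frac Cs\iint_{K'\cap\{|h|>s/2\}}V^2(N^*_{l-1}+N^*_{l-2}).
$$
As $2\leq k-(l-1)$, the induction hypothesis applies to the right hand side.
\end{proof}

\begin{lem}\label{lem:small}
Let $Q_l=A_l(Xh,Xh)$. For $0<s\leq1$ and $1\leq l\leq k$,
$$
\iint_{K\cap\{|h|\leq s\}}Q_l\leq Cs.
$$
\end{lem}

\begin{proof}
Let $\psi$ be smooth and non-decreasing, with $|\psi|\leq2s$ and $\psi'=1$ on $[-s,s]$. With $\zeta$ and $K'$ as above, apply \eqref{eq:IBP-h} to $u_t$ and $\vphi=\zeta\psi(h)$. We have
\begin{equation}\label{eq:difference}
\int_0^1\sum A_l^{ab}\nabla^2_{ab}h\,dt=F_l[u]-F_l[v].
\end{equation}
By \eqref{eq:AW} and Lemma~\ref{lem:CS}-(a) it follows that
$$
\iint_{K'}\zeta\psi'(h)Q_l\leq Cs\int_{K'}(F_l[u]+F_l[v])+Cs\iint_{K'}(VN^*_{l-1}+V^2N^*_{l-2}).
$$
The integrals on the right are bounded, by Proposition~\ref{prop:mass} and \eqref{eq:star}. Since $Q_l\geq0$, the lemma follows.
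\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Assume {\rm(R)} or {\rm(C)}. There is a unique way to assign to every $k$-convex function $u$ in $\Om$ a positive Radon measure $\mu_k[u]$, compatibly with restriction to open subsets, so that
\begin{itemize}
\item[(a)] $\mu_k[u]=F_k[u]\,dx$ if $u$ is smooth;
\item[(b)] $\mu_k[u_j]\to\mu_k[u]$ weakly whenever $u_j\to u$ in $L^1_{\rm loc}$.
\end{itemize}
Moreover, there is $\theta=\theta(m,k)>0$ such that
\begin{equation}\label{eq:main}
\Big|\int\eta\,d\mu_k[u]-\int\eta\,d\mu_k[v]\Big|\leq C(K,\Om',L)\,\|\eta\|_{C^1}\|u-v\|^\theta_{L^1(\Om')}
\end{equation}
whenever $\eta$ is supported in a compact set $K\subset\Om'\Subset\Om$ and the $L^1(\Om')$ norms of $u,v$ are at most $L$.
\end{thm}

\begin{proof}
We first prove \eqref{eq:main} for smooth $u,v,\eta$. By Proposition~\ref{prop:mass} we may assume that $0<\vartheta\leq1$. By \eqref{eq:difference}, \eqref{eq:IBP-h} and \eqref{eq:AW}, the left hand side is at most
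$$
C\|\eta\|_{C^1}\iint_KY,\qquad Y:=W_{k-1}(Xh)+VW_{k-2}(Xh).
$$
Lemma~\ref{lem:CS}-(a) gives $Y\leq C(VN^*_{k-1}+V^2N^*_{k-2})$. So by Lemma~\ref{lem:large} the set $\{|h|>s\}$ contributes at most $Cs^{-a}\vartheta^b$.

On $E=K\cap\{|h|\leq s\}$ we use Lemma~\ref{lem:CS}-(c) instead:
$$
Y/C\leq(Q_kN_{k-1})^{\frac12}+(Q_{k-1}N_k)^{\frac12}+(Q_{k-1}\cdot V^2N_{k-2})^{\frac12}+(VQ_{k-2}\cdot VN_{k-1})^{\frac12}.
$$
In each product the second factor has bounded integral, by \eqref{eq:mixed}. By Lemma~\ref{lem:small} the first three terms contribute at most $Cs^{1/2}$. The last term vanishes if $k=2$. If $k\geq3$, then $Q_{k-2}\leq CV^2N_{k-3}$, because $\tr A_{k-2}$ is a multiple of $F_{k-3}$ and $A_{k-2}(\xi,\xi)\geq0$. Hence H\"older's inequality gives
$$
\iint_EVQ_{k-2}\leq C\Big(\iint_EQ_{k-2}\Big)^{\frac\veps{1+\veps}}\Big(\iint_KV^{3+\veps}N_{k-3}\Big)^{\frac1{1+\veps}}\leq Cs^{\frac\veps{1+\veps}}.
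$$
Altogether $\iint_KY\leq C(s^c+s^{-a}\vartheta^b)$ with $c=c(m,k)>0$. The choice $s=\vartheta^{b/2a}$ proves \eqref{eq:main}.

Now let $u$ be any $k$-convex function, and let $u_j\to u$ in $L^1(\Om')$ with $u_j$ smooth and $k$-convex. The measures $F_k[u_j]\,dx$ are positive and locally uniformly bounded, by Lemma~\ref{lem:coercive} and Proposition~\ref{prop:mass}. By the smooth case of \eqref{eq:main} they converge weakly in $\Om'$, and the limit does not depend on the sequence. This defines $\mu_k[u]$, and it is the only definition consistent with (a) and (b). The estimate \eqref{eq:main} and the mass bound pass to the limit, and together they imply (b).
\end{proof}

For even $k$ we have $\tau^k\leq N_k$. So weak lower semicontinuity gives the following.

\begin{cor}\label{cor:T}
In case {\rm(C)} with $k$ even, every $k$-convex function has $Tu\in L^k_{\rm loc}$, and locally $|Tu|^k\,dx\leq C\mu_k[u]$.
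\end{cor}

\section{Potential estimates}

In this section we work in one of two settings. The first is a Riemannian manifold of dimension $Q=m\geq2k$, with its Levi-Civita connection, volume, geodesic balls and an arbitrary smooth $\chi$. The second is $\bH^n$ with $k\leq n$ even, $Q=2n+2$, and the balls of the gauge $(|x|^4+t^2)^{1/4}$.

A $k$-convex function $u$ is locally subharmonic up to a smooth term. We use its upper semicontinuous representative, so $u(x)$ is the limit of the means of $u$ over the balls $B_r=B(x,r)$. Set
$$
\omega(r)=\inf_{c\in\bR}\frac1{|B_r|}\int_{B_r}|u-c|,\qquad
b(r)=\Big(\frac{\mu_k[u](B_r)}{r^{Q-2k}}\Big)^{\frac1k},\qquad
\mathbf W(x,R)=\int_0^Rb(r)\frac{dr}r.
$$
The last quantity is the Wolff potential of $\mu_k[u]$.

We rescale $B_r$ to the unit ball, by normal coordinates or by a group dilation, and replace $u$ by $(u-c)/\ell$ with $\ell\geq r^2$. Then $\chi$ becomes $r^2\chi/\ell$, and the Hessian mass of the unit ball is $(b(r)/\ell)^k$. For $x$ in a compact set and small $r$, the constants in Proposition~\ref{prop:mass} and Theorem~\ref{thm:main} are uniform for the rescaled data. In particular,
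\begin{equation}\label{eq:scaled}
b(r/2)\leq C(\omega(r)+r^2).
\end{equation}

We need the following special case of Labutin's estimate \cite{La02}. If $2k\leq m$ and $v\leq0$ is $k$-convex in a Euclidean ball $B(0,3r)\subset\bR^m$ with $\mu_k[v]=0$, then
\begin{equation}\label{eq:Labutin}
-v(0)\leq C(m,k)\inf_{B(0,r)}(-v).
\end{equation}

\begin{lem}\label{lem:decay}
For every compact set $K$ there are $\varrho\in(0,\frac12)$ and $R_0,C>0$ such that, if $x\in K$, $r\leq R_0$ and $u$ is $k$-convex in $B_r$, then
$$
\omega(\varrho r)\leq\tfrac12\omega(r)+C\big(b(r)+r^2\big).
$$
\end{lem}

\begin{proof}
Fix $\varrho$, to be chosen in terms of $m$ and $k$. If the statement fails, there are functions, points of $K$ and radii $r_j\to0$ violating it with $C=j$. Since $\omega(\varrho r)\leq C_\varrho\omega(r)$, we have $(b(r_j)+r_j^2)/\omega(r_j)\to0$. Rescale with $\ell=\omega(r_j)$ and the optimal $c$. We get functions $u_j$ on the unit ball such that $|u_j|$ has mean $1$, and whose Hessian masses tend to zero. By the gradient bound in Proposition~\ref{prop:mass}, a subsequence converges in $L^1_{\rm loc}$ to a function $v$. The mean of $|v|$ is at most $1$, and $\omega(\varrho)\geq\frac12$ for $v$.

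We claim that $v$ is a Euclidean $k$-convex function of $m$ variables with zero Hessian measure. In the Riemannian setting the rescaled data converge smoothly to the flat data with $\chi=0$. The distributional inequalities given by the dual cone pass to the limit, so $v$ is $k$-convex. Let $v^\de$ be its mollification at scale $\de$ plus $\de|y|^2$. On a smaller ball, $v^\de$ is $k$-convex for the $j$-th data when $j$ is large. Apply \eqref{eq:main} to $u_j$ and $v^\de$, and let $j\to\infty$. For a test function $\eta$ this gives
$$
\Big|\int\eta\,\si_k(D^2v^\de)\Big|\leq C\|v-v^\de\|^\theta_{L^1},
$$
and the claim follows as $\de\to0$. On $\bH^n$ we have $\mu_k[v]=0$ by Theorem~\ref{thm:main}. By Corollary~\ref{cor:T}, $v$ does not depend on $t$. Its Euclidean mollifications satisfy $F_k=\si_k(D^2\,\cdot\,)$, and the claim follows again.

Let $H(r)$ be the supremum of $v$ on the Euclidean ball $B(0,r)$. Since $v$ is subharmonic, $|H(\frac12)|+|H(\frac16)|\leq C$. For $r\leq\frac16$, inequality \eqref{eq:Labutin} applied to $v-H(3r)$ reads
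$$
H(3r)-v(0)\leq C\big(H(3r)-H(r)\big).
$$
Hence $H(\frac12)-v(0)\leq C$ and $H(r)-v(0)\leq(1-1/C)(H(3r)-v(0))$. By iteration and the sub-mean value property,
$$
\omega(\varrho)\leq H(\varrho)-v(0)\leq C\varrho^\alpha,
$$
where $C$ and $\alpha>0$ depend only on $m,k$. For small $\varrho$ this is a contradiction.
\end{proof}

\begin{thm}\label{thm:wolff}
In either setting, for every compact set $K$ there are $R_0,C>0$ with the following property. If $x\in K$, $R\leq R_0$ and $u\leq0$ is $k$-convex in $B_{5R}$, then
$$
\frac1C\,\mathbf W(x,R)-CR^2\leq-u(x)\leq C\Big(\mathbf W(x,2R)+\frac1{|B_R|}\int_{B_R}|u|+R^2\Big).
$$
In particular, $u(x)=-\infty$ if and only if $\mathbf W(x,R)=\infty$.
\end{thm}

\begin{proof}
Summing Lemma~\ref{lem:decay} over the radii $\varrho^iR$ gives
$$
\sum_{i\geq0}\omega(\varrho^iR)\leq2\omega(R)+C\big(\mathbf W(x,2R)+R^2\big).
$$
The means of $u$ over $B_{\varrho^iR}$ and $B_{\varrho^{i+1}R}$ differ by at most $C\omega(\varrho^iR)$. This proves the upper bound.

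For the lower bound, let $\tilde u=u$ on $\bH^n$. In the Riemannian setting let $\tilde u=u+C\operatorname{dist}(x,\cdot)^2$, with $C$ so large that $\tilde u$ is subharmonic. Put $H(r)=\sup_{B_r}\tilde u$. The linear weak Harnack inequality for $H(2r)-\tilde u$ gives
$$
\omega(r)\leq C\big(H(2r)-H(r)+r^2\big).
$$
Insert this in \eqref{eq:scaled} and sum over $r=2^{1-i}R$, $i\geq0$. We obtain $\mathbf W(x,R)\leq C(H(4R)-u(x)+R^2)$, and $H(4R)\leq CR^2$.
\end{proof}

We do not know whether the upper bound holds on $\bH^n$ for odd $k$.

\section{Groups with a larger center}

Formula \eqref{eq:Div} relies on the commutators spanning a single direction. Without this assumption the theorem fails.

Let $\mathbb G=\bR^3\times\bR^3$ be the free Carnot group of step two with three generators. Its horizontal fields are
$$
X_a=\partial_{x_a}-\sum_{b,p}J^p_{ab}\,x_b\,\partial_{t_p},
$$
where $J^1=E_{23}-E_{32}$, $J^2=E_{31}-E_{13}$, $J^3=E_{12}-E_{21}$ and $E_{ab}$ are the matrix units. Then $X^2u=S+B$ with $B=\sum_p\tau_pJ^p$ and $\tau_p=\partial_{t_p}u$. As before, $u$ is called $3$-convex if the eigenvalues of $S$ lie in $\cone_3$.

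\begin{thm}\label{thm:example}
Let $G$ be a $C^3$ function of $3\times3$ matrices which equals $\si_3$ on symmetric matrices. Then there are smooth $3$-convex functions $u_j$ on $\mathbb G$, converging uniformly to $u=|x|^2/2$, such that $G(X^2u_j)$ does not converge to $G(X^2u)$ in the sense of distributions.
\end{thm}

\begin{proof}
Suppose not. Given $\phi\in C_c^\infty(\mathbb G)$, let $\Phi$ be the sum of its left translates by a cocompact lattice, chosen so that their supports are disjoint. Let $\de_j$ be the group dilations. For small $\veps$ the functions $u_j=u+\veps j^{-2}\Phi\circ\de_j$ are $3$-convex, and $G(X^2u_j)$ converges weakly to the mean of $G(I+\veps X^2\Phi)$. Hence
$$
\int\big(G(I+\veps X^2\phi)-G(I)\big)=0.
$$
The cubic Taylor term $G_3$ of $G$ at $I$ therefore satisfies $\int G_3(X^2\phi)=0$ for all $\phi$. So its Euler-Lagrange expression vanishes on all smooth functions.

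The group $O(3)$ acts on $\mathbb G$ by automorphisms. By averaging we may assume that $G_3$ is invariant under orthogonal conjugation. As $G_3=\si_3$ on symmetric matrices, $G_3-F_3$ is then a linear combination of $\tr S\,\tr B^2$ and $\tr(SB^2)$. We write it as $\sum\ell_{pq}(S)\tau_p\tau_q$, with $\ell_{pq}=\ell_{qp}$ linear.

The Euler-Lagrange expression of $F_3$ is $\mathcal E=\sum X_bX_aA_3^{ab}$. The computation leading to \eqref{eq:CR} now gives $d\bs=-\sum_p\wh{J^p}\,d\tau_p$. Expanding $\wh M^2=\bs^2+2\bs\wh B+\wh B^2$ we find
\begin{equation}\label{eq:obstruction}
\Div\wh M^2=\sum_{p,q}\big(\wh{J^p}\wh{J^q}-\wh{J^q}\wh{J^p}\big)\tau_q\,d\tau_p.
\end{equation}
Moreover, $\sum X_aA_3^{ab}\xi_b=\frac32[\langle\Div\wh M^2,\wh\xi\rangle]$ by Lemma~\ref{lem:trace}.

In particular, $\mathcal E$ vanishes on functions of $x$ and $t_1$ alone. For the function $\frac12\,x\cdot S_0x+\veps t_1^2$, the Euler-Lagrange expression of $G_3-F_3$ is $-4\veps\ell_{11}(S_0)+O(\veps^2)$. Thus $\ell_{11}=0$. Every skew $3\times3$ matrix is orthogonally conjugate to a multiple of $J^1$, so $G_3=F_3$.

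It remains to see that $\mathcal E$ does not vanish identically. For the function $x_1t_1+x_2t_2$ we have $\tau_1=x_1$, $\tau_2=x_2$ and $\tau_3=0$. By \eqref{eq:obstruction},
$$
\mathcal E=\tfrac32\Big[\tr\Big(\big(\wh{J^1}\wh{J^2}-\wh{J^2}\wh{J^1}\big)\wh{J^3}\Big)\Big].
$$
Up to sign, this trace is twice the determinant with rows $(J^p_{ee},J^p_{ef},J^p_{ff})$, $p=1,2,3$. Each of the six signed terms of that determinant equals $-4e^1e^2e^3f^1f^2f^3$. Hence $\mathcal E\neq0$, a contradiction.
\end{proof}

\end{document}
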